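\documentclass[a4paper,reqno,11pt]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsthm,amsmath,amssymb}
\usepackage{enumitem}
\usepackage[margin=2.6cm]{geometry}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{claim}[theorem]{Claim}
\newtheorem{corollary}[theorem]{Corollary}

\newcommand{\Prob}{\mathbb{P}}
\newcommand{\Exp}{\mathbb{E}}
\newcommand{\eps}{\varepsilon}
\newcommand{\cW}{\mathcal{W}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\wt}{\operatorname{wt}}
\newcommand{\hmu}{\hat\mu}

\title{Making spanning graphs near the threshold bias}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We determine, up to a polylogarithmic factor, the threshold bias of the
Maker-Breaker game on $E(K_n)$ whose target is any given $n$-vertex graph of
bounded maximum degree and $2$-density bounded away from~$1$. One strategy for
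Maker serves all targets at once. For spanning $d$-degenerate graphs of bounded
degree, and for the $d$th power of a Hamilton cycle, the threshold is
$n^{1/\lambda_d}$ up to a polylogarithmic factor, where $\lambda_2=3$,
$\lambda_3=\frac72$, $\lambda_4=\frac{21}5$ and $\lambda_d=d$ for $d\ge5$.
\end{abstract}
\maketitle

\section{Introduction}

In the $(1:b)$ \emph{Maker-Breaker game} on $E(K_n)$, each round consists of
Maker claiming one free edge and Breaker then claiming up to $b$ free edges. In
the \emph{$H$-game}, Maker wins if her graph eventually contains a copy of~$H$.
The \emph{threshold bias} $b(H)$ is the largest $b$ for which she has a winning
strategy. Our subject is $b(H)$ for graphs $H$ of bounded maximum degree on up to
$n$ vertices. Adding isolated vertices, we always take $v(H)=n$.

For a fixed graph the order of the threshold is known. Chv\'atal and
Erd\H{o}s~\cite{CE} showed that it is $\sqrt n$ for the triangle, and Bednarska
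and \L uczak~\cite{BL} showed that in general it is $n^{1/m_2(H)}$, where
\[
 m_2(H)=\max\Big\{\frac{e(F)-1}{v(F)-2}\colon F\subseteq H,\ v(F)\ge3\Big\}.
\]
When $H$ is spanning, Breaker has the further option of attacking a few vertices
of~$K_n$. This is what decides the Hamiltonicity game, whose threshold is
$(1+o(1))n/\log n$ by a theorem of Krivelevich~\cite{Kri}.

Ferber, Krivelevich and Naves~\cite{FKN} showed how Maker can claim most edges of
a random graph at every vertex. Allen, B\"ottcher, Kohayakawa, Naves and
Person~\cite{ABKNP} showed that she can also claim most edges in every
neighbourhood. Using the sparse blow-up lemma~\cite{ABHKP}, they deduced that she
can build all spanning graphs of maximum degree~$\Delta$ against bias
$c(n/\log n)^{1/\Delta}$, and all $d$-degenerate ones among them against bias
$c(n/\log n)^{1/(2d+1)}$. They conjectured that their strategy is optimal up to a
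constant factor for every bounded-degree target. Later, Liebenau and
Nenadov~\cite{LN} proved that the threshold for a $K_r$-factor has order
$n^{2/(r+2)}$ when $r\ge4$.

\subsection*{Our results}

We give a formula for $b(H)$ which is accurate up to a polylogarithmic factor. A
\emph{weighting} of $H$ is a map $w\colon V(H)\to[1,n]$. For $p\in(0,1]$ and a
subgraph $F\subseteq H$ put
\[
 \mu_{w,p}(F)=p^{e(F)}\prod_{x\in V(F)}w(x)\,.
\]
This is roughly the expected number of copies of $F$ in $G(n,p)$ in which each
$x$ is one of the first $w(x)$ vertices. We call $F$ a \emph{$(w,p)$-trap} if it
has two distinct edges $e$ and $f$ such that
\[
 \mu_{w,p}(F)\le\mu_{w,p}(F')\qquad
 \text{for every $F'\subseteq F$ which contains $e$ or $f$.}
\]
Informally, either of the two edges determines the rest of a copy of~$F$, so
Breaker can answer one with the other. Let $\beta(H,w)$ be the least real $b\ge1$
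for which $H$ contains a $(w,1/b)$-trap, and let
\[
 \beta(H)=\max\big\{\beta(H,\sigma)\colon
 \sigma\colon V(H)\to[n]\text{ is a bijection}\big\}.
\]

\begin{theorem}\label{thm:main}
For all $\Delta\ge2$ and $\gamma>0$ there is $C$ such that the following holds in
the $(1:b)$ game on $E(K_n)$ whenever $n$ is sufficiently large and
$1\le b\le n^{1-2\gamma}$.
\begin{enumerate}[label=\rm(\roman*)]
\item Maker can claim a graph which contains every $n$-vertex graph $H$ with
 $\Delta(H)\le\Delta$ and $\beta(H)\ge b\log^Cn$.
\item Breaker wins the $H$-game for every $n$-vertex graph $H$ with
 $\Delta(H)\le\Delta$ and $\beta(H)\le b/\log^Cn$.
\end{enumerate}
\end{theorem}

Suppose that $H$ has a vertex of degree at least two. Then
$\beta(H)\le n^{1/m_2(H)}$ (see Section~\ref{sec:traps}), so for fixed $\Delta$
and $\eps>0$ we obtain
\[
 \frac{\beta(H)}{\log^Cn}\le b(H)\le\beta(H)\log^Cn
 \qquad\text{whenever $\Delta(H)\le\Delta$ and $m_2(H)\ge1+\eps$,}
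\]
where $C=C(\Delta,\eps)$.

For most natural targets, $\beta(H)$ is given by a rooted version of the
$2$-density. For $x\in V(H)$ let
\[
 m^*(H,x)=\max_{F,e,f}\ \min_{F'}\ \frac{e(F)-e(F')}{v(F)-v(F')}\,.
\]
Here $F\subseteq H$ contains $x$ and the distinct edges $e$ and $f$, while
$F'\subseteq F$ contains $x$ and at least one of $e,f$, and has fewer vertices
than~$F$. We write $g\approx h$ if $g$ and $h$ differ by at most a fixed power of
$\log n$.

\begin{corollary}\label{cor:rooted}
Fix $\Delta$ and $\eps>0$. Let $\Delta(H)\le\Delta$ and $m_2(H)\ge1+\eps$, and
suppose that $\lambda=\min_xm^*(H,x)$ is attained by at least $\eps n$ vertices.
Then $b(H)\approx n^{1/\lambda}$. In particular this holds
\begin{enumerate}[label=\rm(\roman*)]
\item if $H$ is vertex-transitive;
\item if $H$ is an $F$-factor for a fixed graph $F$ containing a cycle, with
 $\lambda=\min_xm^*(F,x)$;
\item if $H$ has at least $\eps n$ isolated vertices, with $\lambda=m_2(H)$.
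\end{enumerate}
\end{corollary}

We also obtain the exponent which should replace $1/(2d+1)$ in the result
of~\cite{ABKNP}. It is $1/d$, except for three small values of~$d$. Put
\[
 \lambda_2=3,\qquad\lambda_3=\tfrac72,\qquad\lambda_4=\tfrac{21}5,\qquad
 \lambda_d=d\quad\text{for }d\ge5 .
\]

\begin{corollary}\label{cor:degen}
For all $d,\Delta\ge2$ there is $C$ such that the following holds for large~$n$.
If $b\le n^{1/\lambda_d}/\log^Cn$, then Maker can claim a graph containing every
$d$-degenerate $n$-vertex graph of maximum degree at most~$\Delta$, and also the
$d$th power of a Hamilton cycle. If $b\ge n^{1/\lambda_d}\log^Cn$, then Breaker
can prevent the $d$th power of a Hamilton path.
\end{corollary}

The $d$th power of a path is $d$-degenerate, so the exponent is optimal whenever
$\Delta\ge2d$. For the class of all graphs of maximum degree $\Delta\ge3$, the
same argument gives Maker a win against bias $n^{2/(\Delta+3)}/\log^Cn$. This is
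the exponent conjectured in~\cite{LN}.

Theorem~\ref{thm:main} has two limitations. First, it does not give the threshold
up to a constant factor, and our strategy is not that of~\cite{ABKNP}. So although
a single strategy is nearly optimal for all these targets, the conjecture
of~\cite{ABKNP} is not settled here. Second, $C$ depends on~$\gamma$. For graphs
with $\beta(H)=n^{1-o(1)}$, which have no short cycles, we obtain only
$b(H)\ge n^{1-o(1)}$.

\subsection*{Organisation}

Section~\ref{sec:prelim} contains our tools and Section~\ref{sec:outline} an
outline. In Section~\ref{sec:traps} we study traps, and in
Section~\ref{sec:breaker} we give Breaker's strategy. Maker's strategy is analysed
in Section~\ref{sec:maker}, and in Section~\ref{sec:universal} we show that her
graph is universal. The corollaries are deduced in Section~\ref{sec:examples}.

\subsection*{Notation}

We fix $\Delta$ and $\gamma$, take $V(K_n)=[n]$ and assume $n$ is large. Edges of
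$K_n$ are often called \emph{pairs}. The letter $K$ denotes a constant and
$\Lambda$ a fixed power of $\log n$. Both depend only on $\Delta$ and $\gamma$,
and both may change from one occurrence to the next. We write
$\mu_p(F)=n^{v(F)}p^{e(F)}$, and call $F$ \emph{$p$-sparse} if
$\mu_p(F')\ge n^2p$ for each $F'\subseteq F$ with an edge. Throughout,
\[
 R=\lceil1/\gamma\rceil,\qquad D=\Delta^{2R+2},
\]
and $J$ is the largest integer with $2D\cdot2^J<n$. A ball of radius $2R+1$ in $H$
has at most $D$ vertices. The subgraph of $H$ induced by the ball of radius $R$
around $x$ is denoted~$P_x$.

\section{Preliminaries}\label{sec:prelim}

A \emph{cover} of a set family $\cF$ is a family $\cW$ of non-empty sets such that
each member of $\cF$ contains a member of~$\cW$. Our main tool is the following
theorem of Campos and Cheng, which we quote from~\cite[Theorem~2.1]{CMMR}.

\begin{theorem}\label{thm:CC}
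Let $0<q<\delta<\frac12$ and
$p\ge2^{12}\delta^{-1}\log(1/\delta)(\log N)^2q$. Let $\cF$ be a family of subsets
of an $N$-element set, and suppose that $\sum_{W\in\cW}q^{|W|}\ge4\delta qN$ for
every cover $\cW$ of~$\cF$. Then a $p$-random subset contains no member of $\cF$
with probability at most $\exp(-\delta pN)$.
\end{theorem}

Next is a form of the local lemma. Let $\pi$ be a uniformly random bijection
between two disjoint finite sets, and let $(\xi_i)$ be finitely many finite-valued
random variables, independent of each other and of~$\pi$. An \emph{elementary
event} $A$ prescribes the values of some $\xi_i$ and some values $\pi(x)=u$. It
\emph{uses} these objects $i$, $x$ and $u$, and $|A|$ is the number of objects it
uses.

\begin{lemma}\label{lem:LLL}
Suppose that a family of non-trivial elementary events satisfies
$\sum_{A\text{ uses }o}2^{|A|}\Prob(A)\le\frac12$ for each object~$o$. Then with
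positive probability none of them occurs.
\end{lemma}
\begin{proof}
Joining events which use a common object gives a negative dependency graph. For
$\pi$ alone this is due to Lu and Sz\'ekely~\cite{LS}, and the required inequality
for an event $A$ reduces to that case on conditioning on the $\xi_i$ which $A$
does not use. Put $x_A=2^{|A|}\Prob(A)$. The product of $1-x_{A'}$ over the
neighbours $A'$ of $A$ is at least $2^{-|A|}$, so the lopsided local
lemma~\cite{ES} applies.
\end{proof}

The following is a weighted form of Beck's criterion~\cite{Beck}.

\begin{lemma}\label{lem:beck}
Let $\Phi$ be a polynomial with non-negative coefficients in the edge indicators
of a graph on~$[n]$. With bias at least $1/p$, Breaker can ensure that Maker's
graph $G$ always satisfies $\Phi(G)\le\Exp\,\Phi(G(n,p))/p$.
\end{lemma}
\begin{proof}
Make $\Phi$ multilinear, and evaluate it at $1$ on Maker's pairs, at $0$ on
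Breaker's and at $p$ on free pairs. Breaker always claims a pair which decreases
this value most. His turn then removes at least as much as Maker's next move adds,
and her first move multiplies the value by at most~$1/p$.
\end{proof}

We finish with two standard probabilistic facts. The second belongs to the theory
of extension counts, see Spencer~\cite{Spe}.

\begin{lemma}\label{lem:chernoff}
Independent coins, each with success probability at most $p$, are tossed in turn.
Before the $i$th toss a number $Y_i\in[0,y]$ is chosen, depending on the past.
With probability at least $1-\exp(-t)$, the sum of $Y_i$ over the successful
tosses is at most $2p\sum_iY_i+ty$.
\end{lemma}
\begin{proof}
If $\zeta_i$ indicates success, then
$\exp\big(\sum_{i\le k}(\zeta_i-2p)Y_i/y\big)$ is a supermartingale.
\end{proof}

\begin{lemma}\label{lem:ext}
If $np\ge n^\gamma$, then with probability at least $1-n^{-3}$ the following hold
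in $G(n,p)$ for all graphs $F$ with at most $D$ vertices.
\begin{enumerate}[label=\rm(\alph*)]
\item For each $S\subseteq F$, every embedding of $S$ extends to at most
 $\Lambda\max_{S\subseteq F'\subseteq F}\mu_p(F)/\mu_p(F')$ embeddings of~$F$.
\item If $F$ is $p$-sparse, $x\in V(F)$ and $v\in[n]$, then at least
 $\mu_p(F)/2n$ embeddings of $F$ send $x$ to~$v$.
\end{enumerate}
\end{lemma}
\begin{proof}
For (a), fix an injection on $V(S)$, count the extensions in which all edges
outside $S$ are present, and let $\ell=\lceil\log^2n\rceil$. Condition on the
presence of fewer than $\ell$ given extensions. Classify a further extension by
the graph $F'$ consisting of $S$ and the edges mapped into the given ones. There
are at most $(\ell D)^Dn^{v(F)-v(F')}$ extensions in this class, each present with
probability $p^{e(F)-e(F')}$. This bounds the $\ell$th moment of the count, and
Markov's inequality and a union bound give~(a). By Janson's inequality
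(see~\cite{JLR}), each instance of~(b) fails with probability
$\exp(-\Omega(np))$.
\end{proof}

\section{Outline of the strategies}\label{sec:outline}

A copy of $H$ in $K_n$ is a bijection $\sigma\colon V(H)\to[n]$, so above
$\beta(H)$ every copy contains a trap. Breaker ignores a copy of a trap until
Maker claims one of certain special edges in it. He can arrange that each of her
moves brings only a small total weight of copies to his attention, and he removes
these with a potential function.

Maker tosses coins for the pairs of $K_n$ and looks at them in an order which
responds to Breaker's play, as in~\cite{FKN,ABKNP}. In~\cite{ABKNP} this protects
the edges and the triangles at each vertex. We extend that analysis, including its
division of Breaker's edges into three classes, to all the small rooted graphs
that arise in the absence of traps.

To find $H$ in Maker's graph we follow the scheme which Campos, Morris, Morris and
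Riordan~\cite{CMMR} used to prove universality of $G(n,p)$ a factor $n^\eps$ above
the $2$-density threshold. By Theorem~\ref{thm:CC} it is enough to avoid an
arbitrary cheap cover. One places small pieces of $H$ on the vertices where the
cover is concentrated, and embeds the rest with the local lemma.

In our setting Breaker restricts which pieces can be placed on which vertex, and
there is only polylogarithmic room to spare. Three further ingredients deal with
this. Lemma~\ref{lem:far} shows that balls of constant radius suffice as pieces.
Their placements are not fixed in advance, but are variables in the local lemma.
Finally, Lemma~\ref{lem:deletion}, an online version of the deletion method of
R\"odl and Ruci\'nski~\cite{RR} and Janson and Ruci\'nski~\cite{JR}, makes the
placements well spread even though the vertices to be covered are chosen
adversarially.

\section{Traps}\label{sec:traps}

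For $F'\subseteq F$ the ratio $\mu_{w,p}(F)/\mu_{w,p}(F')$ is increasing in $w$
and in~$p$. So a trap remains a trap when $w$ or $p$ decreases. It also remains a
trap when its isolated vertices are removed, and after that
$v(F)-v(F')\le2(e(F)-e(F'))$ for all $F'\subseteq F$. Hence, for $t\ge1$,
\begin{equation}\label{eq:scale}
 w'\le tw\quad\text{implies}\quad\beta(H,w')\le t^2\beta(H,w)\,.
\end{equation}
If $\Delta(H)\ge2$, the constant weighting $w\equiv n$ has
$\beta(H,w)=n^{1/m_2(H)}$. Indeed, any trap has $\mu_p(F)\le n^2p$, and a subgraph
attaining $m_2(H)$ is a trap for $p=n^{-1/m_2(H)}$. In particular
$\beta(H)\le n^{1/m_2(H)}$.

The \emph{roots} of a weighting are the vertices of weight less than~$n$. In the
next two lemmas we write $\mu=\mu_{w,p}$.

\begin{lemma}\label{lem:conn}
Let $np>1$, and suppose that no two roots of $w$ are adjacent. Then $\mu(F)>1$ for
each $F\subseteq H$ which has an edge and contains no trap. Moreover, every
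minimal trap is connected.
\end{lemma}
\begin{proof}
Minimise $\mu$ over the subgraphs of $F$ with an edge. A minimiser is not a trap,
so it has only one edge, and thus $\mu(F)\ge np$. A minimal trap has no isolated
vertices. If it were disconnected, the components not containing its distinguished
edge $e$ would form a graph with $\mu\le1$, contrary to the first assertion.
\end{proof}

Call $w$ \emph{scattered} if its roots are pairwise at distance more than $2R+1$.
An edge is then \emph{far} if it lies in no $P_x$ with $x$ a root. Note that a far
edge has an endpoint at distance more than $R$ from every root.

\begin{lemma}\label{lem:far}
Let $w$ be scattered and $np\ge n^\gamma$. If $F\subseteq H$ has a far edge and
contains no $(w,p)$-trap, then $\mu(F)\ge n^2p$.
\end{lemma}
\begin{proof}
By Lemma~\ref{lem:conn}, every subgraph of $F$ has $\mu\ge1$. Suppose that $y$ has
weight $n$ and is not isolated in some $F'\subseteq F$. Let $F^*$ minimise $\mu$
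among the subgraphs of $F'$ with an edge at~$y$. If $F^*$ had two edges at $y$, it
would be a trap. So $y$ is a leaf of $F^*$. Thus $F^*-y$ contains a neighbour of
$y$ and satisfies $\mu(F^*-y)\le\mu(F')/np$.

Suppose now that $\mu(F)<n^2p$, and let $y_0$ be a non-isolated vertex of $F$ at
distance more than $R$ from all roots. Repeating the step above gives a walk
$y_0,y_1,\dots$ and subgraphs $F_i\ni y_i$ with $\mu(F_i)<n(np)^{1-i}$. For
$1\le i\le R$ the vertex $y_i$ has weight $n$, and it is not isolated in $F_i$
because $\mu(F_i)<n$. So we reach $F_{R+1}$, and $\mu(F_{R+1})<1$, a
contradiction.
\end{proof}

The last lemma of this section lets us work with scattered weightings only.

\begin{lemma}\label{lem:thin}
For each bijection $\sigma\colon V(H)\to[n]$ there is a scattered weighting
$w\ge\sigma$ with $\beta(H,w)\le4D^2\beta(H)$ whose roots form sets
$X_0,\dots,X_J$, where $X_j$ consists of $2^j$ vertices of weight $2D\cdot2^j$.
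\end{lemma}
\begin{proof}
For $1\le i<2^{J+1}$, let $x_i$ minimise $\sigma$ among the vertices at distance
more than $2R+1$ from $x_1,\dots,x_{i-1}$. Then $\sigma(x_i)\le Di$. Taking
$X_j=\{x_i\colon2^j\le i<2^{j+1}\}$ defines a weighting $w\ge\sigma$. Any
bijection $\sigma'$ with $\sigma'(x_i)=i$ for all $i$ satisfies $w\le2D\sigma'$,
so~\eqref{eq:scale} completes the proof.
\end{proof}

\section{Breaking spanning graphs}\label{sec:breaker}

\begin{proof}[Proof of Theorem~\ref{thm:main}\,{\rm(ii)}]
Let $p_1=1/(4D^2\beta(H))$, so that $np_1\ge n^\gamma$. Let $p=p_1/L$, where $L$
is a sufficiently large power of $\log n$. We give a winning strategy with bias
$O(p^{-1}\log^2n)$.

An \emph{obstacle} consists of a connected subgraph $F\subseteq H$, a weighting
$w$ of $F$ with values in $\{2D\cdot2^j\colon0\le j\le J\}\cup\{n\}$, and a set of
at least $\max\{2,v(F)/2D\}$ \emph{special} edges, such that
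$\mu_{w,p_1}(F)\le\mu_{w,p_1}(F')$ whenever $F'\subseteq F$ has exactly one
special edge. Such an $F'$ misses at least half of the special edges, so
\begin{equation}\label{eq:gain}
 \mu_{w,p}(F)\le L^{-v(F)/4D}\mu_{w,p}(F')\,.
\end{equation}
A \emph{copy} of the obstacle is an injection $\psi\colon V(F)\to[n]$ with
$\psi\le w$.

Every copy $\sigma$ of $H$ contains a copy of an obstacle. To see this, take $w$
from Lemma~\ref{lem:thin} and a minimal $(w,p_1)$-trap $F$, with distinguished
edges $e$ and~$f$. It is connected by Lemma~\ref{lem:conn}, so if it has $k$ far
edges then $v(F)\le2D\max\{1,k\}$. If $k\le1$, make $e$ and $f$ special. Otherwise
make the far edges special. A subgraph $F'$ with exactly one far edge then
contains no trap, so Lemma~\ref{lem:far} gives
$\mu_{w,p_1}(F')\ge n^2p_1\ge\mu_{w,p_1}(e)\ge\mu_{w,p_1}(F)$.

It therefore suffices to block all copies of obstacles, and we keep one obstacle
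of each isomorphism type. There are at most $\Lambda^s$ types with $s$ vertices,
because there are at most $\min\{s^{Ks},nK^s\}$ underlying graphs. Call an
obstacle \emph{large} if $s>\log n$, and \emph{small} otherwise. Put
$\ell=\lceil10\log n\rceil$. Breaker divides his bias between two tasks.

\smallskip\noindent\emph{The first task.}
For a pair $g$ and a graph $G$ let
\[
 A_g(G)=\sum_{F,e,I}p^{e(F)-|I|-1}\,
 \big|\{\text{copies $\psi$ of $F$}\colon\psi(e)=g,\ \psi(I)\subseteq G\}\big|,
\]
where $F$ is a small obstacle, $e$ is a special edge and $I$ is a set of
non-special edges. We bound the $\ell$th moment of each summand in $G(n,p)$ as in
Lemma~\ref{lem:ext}. Given fewer than $\ell$ earlier copies, consider the copies
which overlap them in exactly $I'\subseteq I$. If $F'$ is the graph formed by $I'$
and $e$, and $s=v(F)$, these contribute at most
$2(\ell s)^s\mu_{w,p}(F)/\mu_{w,p}(F')$ in expectation. By~\eqref{eq:gain} and
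Minkowski's inequality,
\[
 (\Exp A_g^\ell)^{1/\ell}\le\sum_{s\ge3}\Lambda^sL^{-s/4D}\le\tfrac1{100}\,.
\]
Also by~\eqref{eq:gain}, the expected number of copies of large obstacles is at
most $\sum_{s>\log n}n^2\Lambda^sL^{-s/4D}\le n^{-2}$. Let $\Phi$ be the number
of such copies plus $\sum_g(30A_g)^\ell$. Then $\Exp\Phi<p$. By
Lemma~\ref{lem:beck}, with $\lceil1/p\rceil$ pairs per round Breaker ensures that
Maker completes no large obstacle and that always $A_g\le\frac1{30}$ for all~$g$.

\smallskip\noindent\emph{The second task.}
A copy of a small obstacle is \emph{active} if Maker owns one of its special edges
and Breaker owns none of its edges. Its \emph{value} is then $p^k$, where $k$ is
its number of free edges. The \emph{load} of a free pair is the total value of the
active copies containing it. Let $M_t$ be the largest load at the start of
round~$t$, and let $\Psi_t$ be the sum of the $\ell$th powers of the loads at that
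time. Put $M_t^*=\max\{M_t,p/30\}$, $r=\Delta\log n$ and
$m=\lceil6r\ell/p\rceil$.

Maker's move adds at most $M_t/p$ to the total value of the copies which were
already active. By the first task, it activates copies of total value at most
$\frac1{30}$. Each copy has at most $r$ edges, so the loads rise by at most
$2rM_t^*/p$ in total. Breaker first claims the $m$ free pairs whose loads rose
most. Each remaining load rose by at most $M_t^*/\ell$, so the sum of $\ell$th
powers has grown by at most
\[
 3\ell(M_t^*)^{\ell-1}\cdot2rM_t^*/p\le m(M_t^*)^\ell .
\]
Then, $m$ times, he claims a free pair of largest load, which lowers the sum by at
least $mM_{t+1}^\ell$. His moves for the first task only decrease loads. Therefore
\[
 \Psi_{t+1}+mM_{t+1}^\ell\le\Psi_t+mM_t^\ell+m(p/30)^\ell .
\]
As $\Psi_1=M_1=0$, we get $M_t^\ell\le n^2(p/30)^\ell$, so $M_t<p$ for all~$t$.
But a copy which Maker can complete in one move is active, since it has two
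special edges, and its value is~$p$. So she never completes a copy.
\end{proof}

\section{Making most rooted copies}\label{sec:maker}

In this section and the next, $\omega$ is a power of $2$ lying between
$\log^{C_0}n$ and $2\log^{C_0}n$. No $\Lambda$ will depend on $C_0$, and we take
$C_0$ so large that $\Lambda=o(\omega)$ throughout. Set
\[
 p=\omega^{-5}/b,\qquad q=\omega^{-5}p,\qquad p_0=q/\omega,\qquad
 \delta=\omega^{-4},
\]
and note that $np_0\ge n^\gamma$. A \emph{level} is an integer $j$ with
$\log_2\omega\le j\le J$.

Let $\Gamma$ and $\Gamma'$ be copies of $G(n,p)$. For each level $j$ and vertex
$v$, let $S_{j,v}$ be a $p$-random set of pairs at~$v$, which we call a
\emph{star}. All these objects are independent. Replacing the edges of $\Gamma$ at
$v$ by $S_{j,v}$ gives a graph $\Gamma_{j,v}$, again distributed as $G(n,p)$. With
high probability every $\Gamma_{j,v}$ satisfies Lemma~\ref{lem:ext}. A pair is
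\emph{marked} if it lies in $\Gamma$, in $\Gamma'$ or in a star, which has
probability at most~$\Lambda p$.

Let $Q$ be a $p$-sparse graph on at most $D$ vertices, with $x\in V(Q)$ and
$e\in E(Q)$. We call $(Q,x,e)$ \emph{playable} if for every edge $f\ne e$ of $Q$
there is $S\subseteq Q$ which contains $x$ and $f$ but not $e$, and which
satisfies $\mu_p(S)\le\mu_p(S')$ whenever $S\subseteq S'\subseteq Q$. An edge
at~$x$, and a triangle with $e$ opposite to~$x$, correspond to the two auxiliary
games of~\cite{ABKNP}.

\begin{lemma}\label{lem:game}
Maker has a randomised strategy which, against any fixed strategy of Breaker, with
high probability claims all marked pairs outside a set $B$ with the following
properties.
\begin{enumerate}[label=\rm(B\arabic*)]
\item\label{B1} $|B|\le\Lambda\omega^{-5}pn^2$.
\item\label{B2} For each playable $(Q,x,e)$, level $j$ and vertex $v$, at most
 $\Lambda\omega^{-5}\mu_p(Q)/n$ embeddings of $Q$ into $\Gamma_{j,v}$ send $x$ to
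 $v$ and send $e$, but no other edge, into~$B$.
\end{enumerate}
\end{lemma}
\begin{proof}
To \emph{query} a pair is to reveal all of its coins. In each round Maker queries
free pairs until she finds a marked one, which she claims. A pair is \emph{stolen}
if Breaker claims it before it is queried. We stop when every pair is queried or
stolen, then reveal the stolen pairs, and let $B$ consist of the marked ones among
them. With high probability there are at most $\Lambda pn^2$ rounds, and so at
most $\Lambda bpn^2$ stolen pairs. Since $bp=\omega^{-5}$,
Lemma~\ref{lem:chernoff} gives~\ref{B1}.

We now specify the order of the queries. A \emph{box} consists of a playable
$(Q,x,e)$, a level~$j$, a vertex~$v$ and a set
$I\subseteq E(Q)\setminus\{e\}$. In this box each injection
$\psi\colon V(Q)\to[n]$ with $\psi(x)=v$ has \emph{mass} $n^{1-v(Q)}p^{-|I|}$. We
call $\psi$ \emph{ready} once $\psi(I)$ consists of edges of $\Gamma_{j,v}$
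claimed by Maker. Let $d_t(g)$ be the mass of the maps with $\psi(e)=g$ which are
ready at the start of round~$t$. Let $a_{\rm M}$ be the sum of $d_t(g)$ over the
pairs $g$ claimed so far by Maker, where $t$ is the round in which $g$ was
claimed. Define $a_{\rm B}$ in the same way for the stolen pairs. The potential of
the box is
\[
 \varphi=\exp\Big(\frac{a_{\rm B}}{4bp}-\frac{a_{\rm M}}p\Big).
\]
In round $t$, Maker queries pairs in decreasing order of their \emph{score}
$\sum_{\rm boxes}\varphi\,d_t(g)$.

Assume that every $\Gamma_{j,v}$ satisfies Lemma~\ref{lem:ext}. As $Q$ is
$p$-sparse, the total ready mass in a box is then at most~$\Lambda$. Moreover, for
each edge $f\notin I$ of $Q$ and each pair $g$,
\begin{equation}\label{eq:small}
 \text{the ready maps with $\psi(f)=g$ have mass at most $\Lambda/n$.}
\end{equation}
Indeed, this mass is at most $\Lambda n/\mu_p(F')$ for some $F'$ with edges in $I$
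which contains both ends of~$f$, and $\mu_p(F')=\mu_p(F'+f)/p\ge n^2$. We shall
apply Lemma~\ref{lem:chernoff} with $t=\log^2n$ and with $y$ given
by~\eqref{eq:small}, formally replacing by zero any $Y_i$ which exceeds this
bound. With high probability all these applications succeed. The first of them
shows that $a_{\rm M}\le\Lambda p$ in every box.

In one round a potential is multiplied by $\exp(z'-z)\le1+2z'-z/2$, where
$z\in[0,1]$ is the increase in $a_{\rm M}/p$ and $z'\in[0,\frac14]$ is the
increase in $a_{\rm B}/4bp$. No pair stolen in this round has a higher score than
the pair claimed by Maker. Hence the sum of the potentials does not increase.
There are at most $\Lambda n$ boxes, so in each of them
\begin{equation}\label{eq:box}
 a_{\rm B}\le4b(a_{\rm M}+2p\log n)\le\Lambda bp\,.
\end{equation}

Fix $(Q,x,e)$, $j$ and $v$. Let $N_I$ be the mass, in the box of $I$, of the maps
which are eventually ready and for which $\psi(e)$ is stolen. These maps fall into
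three classes.

First come those which were ready at the start of the round in which $\psi(e)$ was
stolen. Their mass is $a_{\rm B}$.

Second come those for which some $\psi(f)$ with $f\in I$ was claimed in that same
round. Take $S$ for $f$ from the definition of playability, and let
$S_I=(V(S),E(S)\cap I)$. There are at most $\Lambda\mu_p(S_I)/n$ choices for the
restriction of $\psi$ to~$S_I$. This restriction determines the round, and so
leaves at most $b$ choices for $\psi(e)$. Given both, Lemma~\ref{lem:ext} bounds
the mass by $\Lambda n/\mu_p(F')$, for some $F'\supseteq S_I$ with edges in $I$
which contains both ends of~$e$. Since $(F'+e)\cap S=S_I$, we have
\[
 \frac{p\,\mu_p(F')}{\mu_p(S_I)}=\frac{\mu_p\big((F'+e)\cup S\big)}{\mu_p(S)}\ge1 .
\]
So the second class has mass at most $\Lambda bp$.

Third come those whose last edge $\psi(f)$ with $f\in I$ was claimed in a later
round. Just before a pair $g$ is queried, let $Y_g$ be the mass, in the box of
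$I\setminus\{f\}$, of the ready maps with $\psi(f)=g$ and $\psi(e)$ already
stolen. Then $\sum_gY_g\le N_{I\setminus\{f\}}$, and $g$ contributes $Y_g/p$ to
$N_I$ if it turns out to lie in~$\Gamma_{j,v}$. By~\eqref{eq:small},
\eqref{eq:box} and Lemma~\ref{lem:chernoff},
\[
 N_I\le\Lambda bp+\sum_{f\in I}\Big(2N_{I\setminus\{f\}}+\frac\Lambda{np}\Big).
\]
Induction on $|I|$ gives $N_I\le\Lambda\omega^{-5}$. Finally take
$I=E(Q)\setminus\{e\}$ and apply Lemma~\ref{lem:chernoff} once more while
revealing the stolen pairs. This gives~\ref{B2}.
\end{proof}

\section{Universal graphs}\label{sec:universal}

\subsection*{Cleaning the stars}

Each level $j$ has an initially empty list $Z_j$ of distinct vertices of~$K_n$,
with \emph{capacity} $c_j=2^j/\omega$. Vertices will be inserted into these lists
one at a time, within the capacities, and after each insertion we may delete edges
from the stars $S_{j,v}$ with $v\in Z_j$. These deletions are only bookkeeping,
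and do not change the graphs~$\Gamma_{j,v}$.

A \emph{pattern} is a graph $T$ with at most $n$ vertices and maximum degree at
most~$\Delta$, together with a non-empty subgraph $F$ and a set of roots outside
$V(F)$, each labelled with a level. We require each component of $T-E(F)$ to be
$p$-sparse and to contain at most one root. Write $\hmu$ for $\mu_{\hat w,p}$,
where $\hat w$ equals $c_j$ on roots of level $j$ and $n$ elsewhere. For
$F\subseteq F'\subseteq T$ let $\kappa(F')$ be the number of components of $F'$
which meet~$F$, and put
\[
 M(T)=\max_{F\subseteq F'\subseteq T}v(F)^{\kappa(F')}\frac{\hmu(T)}{\hmu(F')}\,.
\]
For a graph $W$ with $V(W)\subseteq[n]$, let $N(T,W)$ count the maps $\psi$ with
the following properties. The non-roots are sent injectively to $[n]$, and the
roots of each level $j$ injectively to~$Z_j$. The graph $F$ is sent isomorphically
onto~$W$. Each edge at a root $x$ of level $j$ is sent to an undeleted edge of
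$S_{j,\psi(x)}$, and all remaining edges are sent to~$\Gamma$.

\begin{lemma}\label{lem:deletion}
With high probability $\Gamma$ and the stars admit a deletion rule such that, for
every sequence of insertions, the following hold after each step.
\begin{enumerate}[label=\rm(\alph*)]
\item For each $j$, at most $6c_j\log n$ edges have been deleted from stars of
 level~$j$.
\item $N(T,W)\le\Lambda^{v(T)}M(T)$ for all patterns $T$ and graphs $W$.
\end{enumerate}
\end{lemma}
\begin{proof}
Regard the $c_j$ positions of each list as extra vertices. Introduce a $0/1$
variable for each pair of $K_n$, indicating membership of~$\Gamma$. Introduce also
a \emph{level-$j$ variable} for each position of $Z_j$ and each $u\in[n]$,
indicating that the position holds a vertex $v$ for which $vu$ is an undeleted
edge of~$S_{j,v}$. Then $N(T,W)$ is at most the polynomial in these variables
obtained by sending the roots to positions, and we identify it with this
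polynomial. Products are always reduced to multilinear form. Let
$\ell=\lceil\log^3n\rceil$.

We first bound $N(T,W)^\ell$ when every variable is given the value~$3p$. Fix
fewer than $\ell$ maps. Their images together with $W$ form a graph of maximum
degree at most $\Delta\ell$. Classify a further map by the set $O$ of edges
outside $F$ whose variables have already appeared. Let $F'$ be the union of the
components of $F\cup O$ which meet~$F$. In each component of $F'$, a first vertex
chosen from $F$ has at most $v(F)$ possible images. In any other component $Q$ of
$F\cup O$, take as first vertex the root if there is one. It has at most $\hmu(Q)$
possible images, because $\mu_p(Q)\ge n$. Every further vertex of $F\cup O$ has at
most $\Delta\ell$ possible images. So the class contributes a factor of at most
$(K\ell)^{v(T)}v(F)^{\kappa(F')}\hmu(T)/\hmu(F')$.

Up to isomorphism of patterns there are at most $n^{Kt}$ relevant pairs $(T,W)$
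with $v(T)=t$. Hence, for a suitable $\Lambda$, the polynomial
\[
 \Phi=\sum_{T,W}\Big(\frac{N(T,W)}{\Lambda^{v(T)}M(T)}\Big)^\ell
\]
is at most $\exp(-\ell/2)$ when all variables equal~$3p$. Let $\Phi_j$ be its
value when the variables of levels above $j$ equal $3p$ and all others have their
current values. Let $j_0$ be the lowest level and
$\theta_j=(3n)^{j-j_0+1}\exp(-\ell/4)$. By Markov's inequality, with high
probability $\Gamma$ is such that $\Phi_{j_0-1}\le\theta_{j_0-1}$. We shall
maintain $\Phi_j\le\theta_j$ for all~$j$. As $\theta_J<1$, this gives~(b).

After an insertion at level $i$, treat $j=i,\dots,J$ in turn. View $\Phi_j$ as a
polynomial in the level-$j$ variables. Its value at $3p$ is
$\Phi_{j-1}\le\theta_{j-1}$, which also bounds its constant term. While
$\Phi_j>\theta_j$, choose a non-constant monomial all of whose variables currently
equal~$1$, with probability proportional to its coefficient, and delete the
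corresponding star edges. The coefficients available at such a moment sum to at
least $2n\theta_{j-1}$. We make these choices using one independent random seed
for each level.

Fix $j$ and a sequence of insertions at levels up to~$j$. It has length at most
$2c_j\le n$, and insertions at higher levels do not affect levels up to~$j$.
Condition on $\Gamma$ and on the stars and seeds of lower levels. This determines,
for each insertion~$t$, the coefficient $a_t(U)$ of the monomial with set $U$ of
level-$j$ variables, and
\[
 \sum_{t,U}a_t(U)(3p)^{|U|}\le n\theta_{j-1}\,.
\]
The deleted sets are pairwise disjoint and consist of star edges. So the
probability that the deletions at level $j$ are $U_1,\dots,U_k$, made after
insertions $t_1,\dots,t_k$, is at most
$\prod_{h\le k}a_{t_h}(U_h)p^{|U_h|}/(2n\theta_{j-1})$. If $Y$ is the number of
edges deleted at level~$j$, it follows that
$\Exp3^Y\le\sum_{k\ge0}2^{-k}=2$. Thus $\Prob(Y>6c_j\log n)\le2n^{-6c_j}$. There
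are at most $n^{4c_j}$ sequences, so with high probability the seeds give~(a) for
all $j$ and all sequences.
\end{proof}

\subsection*{Avoiding a cheap cover}

For a set $B$ of pairs, let $G_B$ consist of the edges of $\Gamma$ and of the
stars which are not in~$B$.

\begin{lemma}\label{lem:cover}
Suppose that every $\Gamma_{j,v}$ satisfies Lemma~\ref{lem:ext}, that the
conclusion of Lemma~\ref{lem:deletion} holds, and that $B$ satisfies~\ref{B1}
and~\ref{B2}. Let $\Delta(H)\le\Delta$ and $\beta(H)>1/p_0$, and let $\cW$ be a
family of non-empty sets of pairs with $\sum_{W\in\cW}q^{|W|}\le2\delta qn^2$.
Then there is a bijection $\phi\colon V(H)\to[n]$ such that
$\phi(E(H))\setminus G_B$ contains no member of~$\cW$.
\end{lemma}
\begin{proof}
Apply Lemma~\ref{lem:thin} to a bijection attaining $\beta(H)$. This gives $w$ and
$X_0,\dots,X_J$ such that $H$ has no $(w,p_0)$-trap. There is then no trap for
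larger weights or densities, and so $H$ is $p$-sparse by Lemma~\ref{lem:far}. We
call the vertices of $X_j$ \emph{slots} when $j$ is a level. For a slot $x$ and
$Y\subseteq V(P_x)$ put
\[
 m(x,Y)=\min\big\{\mu_{w,p}(F')\colon F'\subseteq P_x,\ Y\subseteq V(F')\big\}.
\]
We regard the members of $\cW$ as graphs without isolated vertices. Let $Z$ be the
set of $u\in[n]$ with $\sum_{W\colon u\in V(W)}(q/4)^{|W|}>qn/\omega^2$. Double
counting gives $|Z|\le n/\omega^2\le c_J$. We shall cover $Z$ by copies of balls
$P_x$ in~$G_B$.

\smallskip\noindent\emph{Step 1: the ways in which a member of $\cW$ can appear.}
A \emph{threat} is a triple $(F,I,\psi)$ in which $\psi$ is an isomorphism from
$F\subseteq H$ to a member of~$\cW$, and $I$ is a set of slots such that, for each
$x\in I$, the graph $F$ has a vertex but no edge in~$P_x$. Put
$Y_x=V(F)\cap V(P_x)$, and note that $x\notin Y_x$. The vertices of $F$ in none of
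these sets are \emph{loose}, and we denote their number by~$k$. Let
$T=F\cup\bigcup_{x\in I}P_x$, which is a pattern with roots~$I$. Let $w_I$ equal
$w$ on $I$ and $n$ elsewhere. All edges of $F$ are far with respect to~$w_I$.
Applying Lemmas~\ref{lem:conn} and~\ref{lem:far} to each component, we get for
$F\subseteq F'\subseteq T$ that
\begin{equation}\label{eq:far}
 \frac{p^{e(F)}}{\mu_{w_I,p}(F')}\le\frac{p_0^{e(F)}}{\mu_{w_I,p_0}(F')}
 \le\frac{p_0^{e(F)}}{(n^2p_0)^{\kappa(F')}}\,.
\end{equation}
Here $\kappa(F')$ is at least the number of components of~$T$. If $e(F)=s$, then
$v(T)\le2Ds$. So there are at most $K^s\binom nc$ pairs $(F,I)$ with $e(F)=s$ for
which $T$ has $c$ components, and at most $K^sn^{c-1}$ for which $T$ also contains
a given vertex.

A threat is \emph{small} if $e(F)\le\log^2n$, and \emph{large} otherwise. A small
threat is given the weight
\[
 \wt(F,I,\psi)=\Lambda_1^{e(F)}n^{-k}\prod_{x\in I}m(x,Y_x)^{-1},
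\]
where $\Lambda_1$ is a power of $\log n$, independent of $\omega$, which is large
enough for Step~3. Let $F'$ be the union of $F$ and graphs attaining the minima
$m(x,Y_x)$. Then the weight is $\Lambda_1^{e(F)}$ times the left side
of~\eqref{eq:far}. Fix $W\in\cW$ with $s\le\log^2n$ edges. Each $F$ has at most
$(2s)!\le\Lambda^s$ isomorphisms to~$W$. So the threats with image $W$ for which
$T$ contains a given vertex have total weight at most
\[
 \Lambda^sp_0^s\sum_{c\ge1}\frac{n^{c-1}}{(n^2p_0)^c}
 \le\frac{\Lambda(q/4)^s}{n^2q}\,,
\]
where we used $p_0=q/\omega$. Summing over $W$, we find for each $y\in V(H)$ and
each $u\in[n]\setminus Z$ that
\begin{equation}\label{eq:loads}
 \sum_{\text{small threats},\ y\in V(T)}\wt\le\frac\Lambda{\omega^4}
 \qquad\text{and}\qquad
 \sum_{\text{small threats},\ u\in\psi(V(F))}\wt\le\frac\Lambda{\omega^2}\,.
\end{equation}

\smallskip\noindent\emph{Step 2: a level for each vertex of $Z$.}
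A \emph{placement} at $(j,v)$ is a pair $(x,\rho)$, where $x\in X_j$ and $\rho$ is
an embedding of $P_x$ into $\Gamma_{j,v}$ with $\rho(x)=v$. The images of the
vertices other than $x$ are its \emph{outer} vertices. Let $\xi_{j,v}$ be the
random placement obtained by choosing first $x$ and then $\rho$ uniformly. By
Lemma~\ref{lem:ext}(b),
\begin{equation}\label{eq:point}
 \Prob\big(\xi_{j,v}=(x,\rho)\big)\le\frac2{\omega\hmu(P_x)}
 =\frac{4D}{\mu_{w,p}(P_x)}\,.
\end{equation}
Let $h(x,\rho)$ be the sum of $m(x,Y_x)\wt(F,I,\psi)$ over the small threats for
which $x\in I$ and $\psi$ agrees with $\rho$ on~$Y_x$. A placement is \emph{poor}
if $h(x,\rho)>1/\omega$ or it uses an edge of~$B$. A vertex $v$ is \emph{unsuited}
to level $j$ if $\xi_{j,v}$ is poor with probability more than~$\frac1{100}$.

Consider any stage of an insertion process as in Lemma~\ref{lem:deletion}. A
placement at $(j,v)$ is \emph{intact} if it uses no deleted edge of~$S_{j,v}$. The
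vertex $v\in Z_j$ is \emph{damaged} at level $j$ if more than $n^{\gamma/2}$ edges
of $S_{j,v}$ have been deleted. Only $o(c_j)$ vertices are damaged at level~$j$.
By Lemma~\ref{lem:ext}, $\xi_{j,v}$ uses a given star edge with probability at
most $\Lambda/np$. So if $v$ is not damaged, then $\xi_{j,v}$ is intact with
probability $1-o(1)$.

Let $x\in X_j$, let $\emptyset\ne Y\subseteq V(P_x)\setminus\{x\}$, and let
$\psi\colon Y\to[n]$. Apply Lemma~\ref{lem:deletion}(b) to the pattern $P_x$ in
which $F$ is the edgeless graph on~$Y$. With~\eqref{eq:point} this gives
\begin{equation}\label{eq:marg}
 \sum_{v\in Z_j}\ \sum_{\substack{\rho\text{ intact}\\ \rho|_Y=\psi}}
 \Prob\big(\xi_{j,v}=(x,\rho)\big)
 \le\frac\Lambda{\omega\min_{F'}\hmu(F')}\le\frac\Lambda{m(x,Y)}\,,
\end{equation}
where $F'$ ranges over the subgraphs of $P_x$ containing~$Y$. Each such $F'$ has
$\hmu(F')\ge\min\{n,c_jnp\}$. Summing over the $\omega c_j$ slots of each level
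and over singletons~$Y$, we obtain for every $u\in[n]$ that
\begin{equation}\label{eq:outer}
 \sum_j\sum_{v\in Z_j}\Prob(\text{$\xi_{j,v}$ is intact and has $u$ as an outer
 vertex})\le\Lambda/\omega\,.
\end{equation}

\begin{claim}
At any stage, only $o(c_j)$ vertices of $Z_j$ are unsuited to level~$j$.
\end{claim}
\begin{proof}
By the remarks on damaged vertices, it suffices to show that the expected number
of $v\in Z_j$ for which $\xi_{j,v}$ is intact and poor is $o(c_j)$.
By~\eqref{eq:marg} and~\eqref{eq:loads}, the expected sum of $h$ over the intact
ones among these placements is at most $2^j\Lambda\omega^{-4}$. So those with
$h>1/\omega$ contribute at most $\Lambda c_j\omega^{-2}$.

If a placement $(x,\rho)$ uses $B$, choose an edge $e$ with $\rho(e)\in B$ for
which $m(x,e)$ is least. If $m(x,e)\ge n^2p$, then $x\notin e$.
By~\eqref{eq:marg} and~\ref{B1}, such placements contribute at most
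$2^j\Lambda|B|/n^2p\le\Lambda c_j\omega^{-4}$.

Otherwise let $Q\subseteq P_x$ attain $m(x,e)<n^2p$. It contains the edge $e$, and
it contains $x$ because $H$ is $p$-sparse. For another edge $f$ of $Q$, let $S$
minimise $\mu_{w,p}$ among the subgraphs of $Q$ containing~$f$. Since $Q$ is not a
trap, $\mu_{w,p}(S)<\mu_{w,p}(Q)$. It follows that $S$ contains $x$ but not~$e$,
and that $m(x,f)<m(x,e)$. Thus $(Q,x,e)$ is playable, and $\rho$ sends no edge of
$Q$ other than $e$ into~$B$. By Lemma~\ref{lem:ext}(a) and the choice of~$Q$, each
embedding of $Q$ has at most $\Lambda\mu_p(P_x)/\mu_p(Q)$ extensions to~$P_x$. So
by~\ref{B2} these placements contribute at most $\Lambda c_j\omega^{-5}$.
\end{proof}

Now insert all of $Z$ into $Z_J$. Whenever a vertex of $Z_j$ is unsuited to or
damaged at level~$j$, and is not yet in $Z_{j-1}$, insert it into~$Z_{j-1}$. Both
properties are permanent, and at each stage fewer than $c_j/2=c_{j-1}$ vertices of
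$Z_j$ have one of them. So no capacity is exceeded. At the lowest level, where
$c_j=1$, no vertex has either property. When the process stops, let $j(v)$ be the
lowest level whose list contains $v\in Z$. Then $v$ is neither unsuited to nor
damaged at this level. Let $\xi_v=\xi_{j(v),v}$, independently for $v\in Z$.

By~\eqref{eq:outer} and averaging, every non-empty $Z'\subseteq Z$ contains a
vertex $v$ for which the probability that $\xi_v$ is intact and has an outer
vertex in $Z'$ is at most $\Lambda/\omega$. Order $Z$ by repeatedly putting such a
vertex last. A value of $\xi_v$ is \emph{acceptable} if it is intact, is not poor,
and has no outer vertex which precedes $v$ in~$Z$. Then $\xi_v$ is unacceptable
with probability at most $\frac1{100}+o(1)$.

\smallskip\noindent\emph{Step 3: the local lemma.}
Let $\pi\colon V(H)\to[n]$ be a uniformly random bijection, independent of
the~$\xi_v$. We forbid three kinds of elementary event. The first kind is that
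some $\xi_v$ takes a given unacceptable value. The second is that two of them take
given acceptable values with a common slot or a common outer vertex. A given
acceptable value of $\xi_v$ is in such a conflict with an expected number of at
most $1/\omega+\Lambda/\omega$ other variables, by~\eqref{eq:outer}. So these two
kinds contribute at most $\frac1{50}+o(1)$ to each sum in Lemma~\ref{lem:LLL}.

Suppose that neither kind occurs. Go through $Z$ in order, and keep $\xi_v$ unless
$v$ is covered by a placement kept earlier. The kept placements have disjoint
domains and disjoint images. They form a partial injection $\phi_0$ whose image
contains $Z$, and which sends all edges of the kept balls to~$G_B$. We extend
$\phi_0$ along alternating paths. For $z$ outside its domain there is a unique
\emph{chain}
\[
 \pi(z)=\phi_0(y_1),\quad\pi(y_1)=\phi_0(y_2),\quad\dots,\quad\pi(y_r)=u
\]
with $u$ outside the image of~$\phi_0$, where $r=0$ means $\pi(z)=u$. Setting
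$\phi(z)=u$ extends $\phi_0$ to a bijection~$\phi$.

Suppose that $\phi(E(H))\setminus G_B$ contains some $W\in\cW$. Let
$F=\phi^{-1}(W)$, and let $I$ consist of the kept slots whose balls meet~$F$. Then
$(F,I,\phi|_{V(F)})$ is a threat whose loose vertices are sent outside~$Z$. We
therefore forbid, for each threat $(F,I,\psi)$ sending its loose vertices
outside~$Z$, every elementary event which prescribes
\begin{itemize}
\item for each $x\in I$, an acceptable value $(x,\rho_x)$ of some $\xi_v$, such
 that $\psi$ and the $\rho_x$ combine to an injection on $V(T)$; and
\item for each loose vertex $z$, a chain from $z$ to $\psi(z)$, including for each
 $y_i$ an acceptable value of some $\xi_v$ which places~$y_i$.
\end{itemize}
We require distinct prescribed placements to have disjoint domains and images.
This is the third kind of event. If all three kinds are avoided, then $\phi$ is as
required. It remains to show that the third kind contributes $o(1)$ to each sum in
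Lemma~\ref{lem:LLL}.

Any $t$ prescribed values of $\pi$ occur with probability at most $(3/n)^t$. So
each chain vertex $y_i$ contributes to our bound for $2^{|A|}\Prob(A)$ a factor
$K/n$, times the probability of its placement if this has not been prescribed
already. Summed over the choices of $v$, the placement and $y_i$, this is at most
$K|Z|/n=o(1)$. If one of $v$, $y_i$ and $\phi_0(y_i)$ is given, the sum is at most
$K/n$. To see this, note that a given vertex of $H$ or of $K_n$ lies in at most
one placement prescribed already, and in an expected number of at most two intact
placements, by $c_j\le2^j$ and~\eqref{eq:outer}.

Summing over the chains, the events belonging to one threat therefore contribute at
most
\[
 a(F,I,\psi)=K^{e(F)}n^{-k}\sum\prod_{x\in I}\Prob\big(\xi_{v_x}=(x,\rho_x)\big),
\]
where the sum is over the choices in the first item above. Those which use a given
object through a chain vertex contribute at most $(K/n)\,a(F,I,\psi)$.

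For small threats, \eqref{eq:marg} gives $a\le\wt$, provided $\Lambda_1$ is large
enough. For large threats, fix $F$, $I$ and $W$ with $e(F)=|W|=s$. By
\eqref{eq:point}, Lemma~\ref{lem:deletion}(b), the inequality $\hat w\le w_I$
and~\eqref{eq:far},
\[
 \sum_{\psi\colon\psi(F)=W}a(F,I,\psi)
 \le\frac{K^sp^sN(T,W)}{\mu_{w_I,p}(T)}
 \le\Lambda^sp_0^s\Big(\frac{v(F)}{n^2p_0}\Big)^c,
\]
where $c$ is the number of components of~$T$. As
$\binom nc(v(F)/n^2p_0)^c\le v(F)^c/c!$, summing over $(F,I)$ gives at most
$\Lambda^sp_0^s\le(q/2)^s$. Since $s>\log^2n$, the sum of $a$ over all large
threats is $o(1)$.

It remains to consider small threats. By~\eqref{eq:loads} their total weight is at
most $\Lambda n\omega^{-4}$, so the uses of a given object through a chain vertex
contribute $o(1)$. The uses of a vertex of $H$ as a loose vertex, and of a vertex
of $K_n$ as the image of a loose vertex, contribute $o(1)$ by~\eqref{eq:loads}.
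Finally consider the events in which a given $\xi_v$ places a slot $x\in I$.
Applying~\eqref{eq:marg} to the other slots of $I$, we see that they contribute at
most
\[
 \sum_{(x,\rho)\text{ acceptable}}\Prob\big(\xi_v=(x,\rho)\big)\,h(x,\rho)
 \le\frac1\omega\,.
\]
So Lemma~\ref{lem:LLL} applies, and the proof is complete.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}\,{\rm(i)}]
Choose $C$ so that $\log^Cn>\omega^{11}$. Then each graph $H$ in question has
$\beta(H)>1/p_0$. Let $N=\binom n2$. Condition on $\Gamma$ and the stars, which
with high probability satisfy the first two assumptions of Lemma~\ref{lem:cover}.
Fix $H$ and any set $B$ satisfying~\ref{B1} and~\ref{B2}. These conditions do not
involve~$\Gamma'$. By Lemma~\ref{lem:cover}, every cover $\cW$ of
\[
 \cF=\big\{\phi(E(H))\setminus G_B\colon\phi\colon V(H)\to[n]
 \text{ is a bijection}\big\}
\]
has $\sum_{W\in\cW}q^{|W|}\ge4\delta qN$. By Theorem~\ref{thm:CC}, $\Gamma'$
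contains no member of $\cF$ with probability at most $\exp(-\delta pN)$. Since
$\Gamma'\setminus B$ is distributed as $\Gamma'$ conditioned to avoid~$B$,
\[
 \Prob\big(H\not\subseteq G_B\cup(\Gamma'\setminus B)\big)
 \le(1-p)^{-|B|}\exp(-\omega^{-4}pN)\,.
\]
There are at most $n^{Kn}$ choices for $H$, and at most
$\exp(\Lambda\omega^{-5}pn^2)$ for~$B$. So with high probability
$G_B\cup(\Gamma'\setminus B)$ contains $H$ for all such $H$ and $B$
simultaneously.

Let Maker follow Lemma~\ref{lem:game}. Against any fixed strategy of Breaker, with
high probability she claims $G_B\cup(\Gamma'\setminus B)$ for one of these
sets~$B$, and wins. So Breaker has no winning strategy, and as the game is finite,
Maker has one.
\end{proof}

\section{Factors, powers and degenerate graphs}\label{sec:examples}

Let $w_x$ give weight $1$ to $x$ and weight $n$ to all other vertices. Adding $x$
to a subgraph as an isolated vertex does not change $\mu_{w_x,p}$, so the
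definitions give $\beta(H,w_x)=n^{1/m^*(H,x)}$. In particular, if $\Delta(H)\ge2$
then $m^*(H,x)\ge m_2(H)$, with equality when $x$ is isolated.

\begin{lemma}\label{lem:rooted}
We have $\beta(H)\le\max_xn^{1/m^*(H,x)}$. If $\lambda\ge1$ and at least $\eps n$
vertices $x$ satisfy $m^*(H,x)\le\lambda$, then $\beta(H)\ge cn^{1/\lambda}$,
where $c=c(\Delta,\eps)>0$.
\end{lemma}
\begin{proof}
Each bijection $\sigma$ satisfies $\sigma\le w_x$ for $x=\sigma^{-1}(1)$, which
gives the first assertion. For the second, let $\eta>0$ be small in terms of
$\Delta$ and $\eps$, and for $i\le\eta n$ put
$r_i=\lfloor\frac12\log_\Delta(n/i)\rfloor\ge2$. We have
$\sum_i\Delta^{r_i+1}\le2\Delta\sqrt\eta\,n<\eps n$. So we can greedily choose
vertices $x_i$ with $m^*(H,x_i)\le\lambda$ such that $x_i$ is at distance more
than $r_{i'}$ from $x_{i'}$ for all $i'<i$. Let $w(x_i)=i$, and let $w=n$
elsewhere. Put $p=\Delta^8n^{-1/\lambda}$. We may assume $p\le1$, since
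$\beta(H)\ge1$.

Suppose that $F$ is a minimal $(w,p)$-trap. It is connected by
Lemma~\ref{lem:conn}. It has at least two roots, since otherwise it would be a
$(w_{x_i},p)$-trap for some~$i$. The balls of radius $\lfloor r_i/2\rfloor$ around
the $x_i$ are disjoint, so $e(F)-1\ge\sum_{x_i\in V(F)}\lfloor r_i/2\rfloor$. Also
$n/i<\Delta^{8\lfloor r_i/2\rfloor}$. As $m_2(H)\le\lambda$, we get
\[
 \mu_{w,p}(F)\ge n^2p\,\Delta^{8(e(F)-1)}\prod_{x_i\in V(F)}\frac in>n^2p\,,
\]
which is impossible for a trap. So $\beta(H,w)>1/p$. Any bijection with
$\sigma(x_i)=i$ for all $i$ has $w\le\sigma/\eta$, and~\eqref{eq:scale} gives
$\beta(H)\ge\eta^2/p$.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:rooted}]
The general statement follows from Lemma~\ref{lem:rooted} and
Theorem~\ref{thm:main}, and (i) and (iii) are special cases. For (ii) we need
$m^*(H,x)=m^*(F,x)$. By Lemma~\ref{lem:conn}, a minimal trap for $w_x$ at density
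$n^{-1/m^*(H,x)}$ lies in a single copy of~$F$. If this is not the copy
containing~$x$, then the corresponding subgraph of the copy containing $x$ is also
a trap, as its weights are no larger.
\end{proof}

Taking $F'=F[\{x\}\cup e]$ in the definition of $m^*$ shows that
$m^*(H,x)\le(\Delta+3)/2$, because each of the other vertices has at most three
neighbours in~$F'$. This gives the bound for maximum degree $\Delta$ mentioned in
the introduction.

\begin{proof}[Proof of Corollary~\ref{cor:degen}]
We first show that $m^*(H,x)\le\lambda_d$ for every vertex $x$ of a $d$-degenerate
graph. Consider $F$, $e$ and $f$ as in the definition of $m^*$, let $s=v(F)$, and
let $\tau$ be the minimum over~$F'$. We have
$e(F)\le E(s):=\sum_{i=0}^{s-1}\min\{i,d\}$. If $x$ lies in $e$ or $f$, then
taking this edge as $F'$ gives $\tau\le(E(s)-1)/(s-2)\le d$. Otherwise $s\ge4$,
and we take as $F'$ whichever of $F[\{x\}\cup e]$ and $F[\{x\}\cup f]$ has more
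edges. If $s\ge d+4$, then
\[
 \tau\le\frac{E(s)-1}{s-3}=d+\frac{3d-1-\binom{d+1}2}{s-3}\le\lambda_d\,,
\]
since the last numerator equals $2,2,1$ for $d=2,3,4$ and is negative for $d\ge5$.

Now let $s\le d+3$. Either $F'$ has at least two edges, or $x$ has at most
$s-4<\min\{s-1,d\}$ neighbours in $F$, in which case $e(F)\le E(s)-1$. In both
cases $\tau\le(E(s)-2)/(s-3)$. For $d\ge4$ this is at most $d$, because
$E(s)\le6+d(s-4)$. For $d\in\{2,3\}$ it equals $d+1/(s-3)$, which is at most
$\lambda_d$ unless $d=3$ and $s=4$. But when $s=4$ we trivially have $\tau\le3$.

In the $d$th power of an $n$-cycle, subgraphs with fewer than $n/d$ vertices are
$d$-degenerate, and larger ones have $\tau\le ds/(s-3)=d+O(1/n)$. So there
$m^*\le\lambda_d+O(1/n)$ at every vertex. Maker's part now follows from
Lemma~\ref{lem:rooted} and Theorem~\ref{thm:main}(i), applied with maximum degree
$\max\{\Delta,2d\}$.

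For Breaker's part, let $H$ be the $d$th power of an $n$-vertex path. By
Theorem~\ref{thm:main}(ii) and monotonicity in the bias, it suffices to show that
$\beta(H)=O(n^{1/\lambda_d})$. For $d\ge5$ this holds because
$m_2(H)\ge d-O(1/n)$. For $d=2,3,4$, let $s=4,5,8$ respectively. Given a
vertex~$x$, let $F$ be induced by $s$ consecutive vertices $x=y_1,\dots,y_s$, and
take $e=y_{s-2}y_s$ and $f=y_{s-1}y_s$.
\begin{itemize}
\item For $d=2$ we have $e(F)=5$, and each admissible $F'$ has three vertices and
 at most two edges. So $\tau\ge3$.
\item For $d=3$ we have $e(F)=9$, and admissible graphs $F'$ on $3$ and $4$
 vertices have at most $2$ and $5$ edges. So $\tau\ge\frac72$.
\item For $d=4$ we have $e(F)=22$. The vertex $x$ has no neighbour in $e\cup f$,
 and $y_2,\dots,y_7$ have degree at least five. Hence admissible graphs $F'$ on
 $3,4,5,6,7$ vertices have at most $1,4,8,13,17$ edges. So $\tau\ge\frac{21}5$.
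\end{itemize}
Thus $m^*(H,x)\ge\lambda_d$ for all $x$, and Lemma~\ref{lem:rooted} completes the
proof.
\end{proof}

\end{document}
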